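\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{AssumptionB}{Assumption B}
\newtheorem*{AssumptionS}{Assumption S}
\newtheorem*{AssumptionT}{Assumption T}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Comments}{Comments}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esup}{ess\,sup}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat T}
\newcommand{\hP}{\widehat{\mathscr P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sharp Decay of Correlations in Non-uniformly Expanding Maps without Distortion Bounds}
\author{Claude}
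\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term of the correlations of a non-uniformly expanding map from a Lasota--Yorke inequality for a first return map, aperiodicity, and a bound on the tail of the return time. The first return operators need not decay in the strong norm. The leading term is given by the orbits that make few returns. It agrees with the term of Sarig and Gou\"ezel if and only if long excursions do not cluster. We apply this to the multidimensional maps with an indifferent fixed point introduced by Hu and Vaienti, and we remove their hypothesis on distortion. In dimension $m$, for a tangency of order $1+\gamma$ and every $\gamma<m$, we obtain the sharp rate $n^{1-m/\gamma}$ for H\"older observables on the whole space, with an exact asymptotic when the map has a homogeneous principal part. An example shows that the classical error term can fail for these maps.
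\end{abstract}

\section{Introduction}

Our aim is to determine the exact rate at which correlations decay for absolutely continuous invariant measures of non-uniformly expanding maps on compact subsets of $\R^m$. The maps we have in mind have an indifferent fixed point, need not be Markov, and may have unbounded distortion. We work with a first return map and its transfer operator, in the framework of Hu and Vaienti \cite{HV1,HV2}.

Let $\tau$ be the first return time to a set $\hX$, and let $R_k$ be the part of the induced transfer operator that comes from $\{\tau=k\}$. Theorem A of \cite{HV2} rests on the renewal theory of Sarig \cite{Sr} and Gou\"ezel \cite{Go}. It has three hypotheses: a \emph{Lasota--Yorke inequality} on a Banach space $\B$, \emph{aperiodicity}, and the \emph{strong tail estimate} $\sum_{k>n}\|R_k\|_\B=O(n^{-\beta})$ with $\beta>1$. It states that, for $f\in\B$ and $g\in L^\infty$ supported in $\hX$,
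\begin{equation}\label{HV}
\Cov(f,g\circ T^n)=\sum_{k>n}\mu(\tau>k)\int f\,d\mu\int g\,d\mu+O(F_\beta(n)),
\end{equation}
where $F_\beta(n)$ is $n^{2-2\beta}$, $n^{-2}\log n$ or $n^{-\beta}$ for $\beta<2$, $\beta=2$ or $\beta>2$.

The third hypothesis is the obstacle in higher dimensions. If $|Tx|-|x|\approx|x|^{1+\gamma}$ near the fixed point, then $\tau$ has tail $n^{-m/\gamma}$, but the available bounds on $\|R_k\|_\B$ are much larger. Theorem E of \cite{HV2} reaches the expected rate $n^{1-m/\gamma}$ under two further conditions: all preimages of a neighborhood of the fixed point avoid the discontinuities, and the determinants satisfy a certain inequality. Throughout, a condition on distortion is also imposed.

We show that the strong tail estimate can be replaced by a bound on the measure of $\{\tau>n\}$. By Theorem A, the correlations are then governed by the orbits with at most $(\log n)^2$ returns up to time $n$. This gives the sharp upper bound, and the main term of \eqref{HV} as a lower bound. One might expect \eqref{HV} itself to survive, but it does not (Example~\ref{ex:cluster}). Theorem B gives a necessary and sufficient condition for its main term to be correct. Theorem C treats multidimensional maps for all $\gamma<m$, with no condition on the preimages of a neighborhood, on the determinants, or on the distortion.

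The closest result on these maps is due to Bruin, Melbourne and Terhesiu \cite{BMT}. For $T(x)=x(1+|x|^\gamma+\cdots)$ they bound correlations from above and below by $n^{1-m/\gamma\pm\e}$, for every $\e>0$. We remove the $\e$, obtain an asymptotic equivalent, and allow arbitrarily anisotropic fixed points. Their method, like those of \cite{BT,BK}, uses a Young tower \cite{Yo}; the towers constructed in \cite{Es} require bounded distortion. Eslami, Melbourne and Vaienti \cite{EMV} obtain sharp asymptotics for a different family, of skew products with a neutral circle.

Several ideas come from earlier work. Orbits with few returns are singled out in \cite{CZ}. The threshold $(\log n)^2$ appears in Vaienti and Zhang \cite{VZ}, where a bound on the measure of these orbits is a hypothesis; here it is a conclusion. Clusters of long excursions are known to change the constants for the stadium billiard \cite{BG,BMT}. The perturbation theorem of Keller and Liverani \cite{KL} was used in renewal theory in \cite{LT}. We split orbits at their first and last visits to $\hX$ as in \cite{BT,BMT}, and our convolution estimates are of the kind used in \cite{Go}.

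One point is left open. For $\beta\ge2$ our error term contains a power of $\log n$, even under bounded distortion, and we do not know whether it can be removed in that case. Without bounded distortion the error can exceed $F_\beta(n)$ by a power of $n$ (Example~\ref{ex:aniso}).

\section{Assumptions and statements of results}

Let $X\subset\R^m$ be compact, $\nu$ the Lebesgue measure, and $T:X\to X$ a nonsingular map. Fix $\hX\subset X$ of positive measure, with first return time $\tau$ and first return map $\hT=T^\tau$. Put $\tau_i=\tau\circ\hT^i$ and $S_k=\tau_0+\dots+\tau_{k-1}$. Sets defined through these functions are subsets of $\hX$. Let $\hP$ be the transfer operator of $\hT$ on $L^1=L^1(\hX,\nu)$, write $\nu(u)=\int_{\hX}u\,d\nu$, and set
\[
R_ku=\hP(1_{\{\tau=k\}}u),\qquad R(z)u=\hP(z^\tau u),\quad |z|\le1 .
\]
The letters $C,c$ denote positive constants that may change from line to line. We write $a_n\approx b_n$ if $cb_n\le a_n\le Cb_n$.

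\begin{AssumptionB}
$\B$ is a complex Banach space of functions on $\hX$ such that:
\begin{enumerate}
\item[\rm(a)] {\rm(Compactness)} its closed unit ball is compact in $L^1$;
\item[\rm(b)] {\rm(Boundedness)} $\|u\|_\infty\le C\|u\|_\B$;
\item[\rm(c)] {\rm(Algebra)} $\|uv\|_\B\le C\|u\|_\B\|v\|_\B$.
\end{enumerate}
\end{AssumptionB}

\begin{AssumptionS}\leavevmode
\begin{enumerate}
\item[\rm(S1)] {\rm(Lasota--Yorke inequality)} There is $\eta\in(0,1)$ such that
\[
\|R(z)^ku\|_\B\le C\eta^k\|u\|_\B+C\|u\|_1\qquad(u\in\B,\ |z|\le1,\ k\ge1).
\]
\item[\rm(S2)] {\rm(Aperiodicity)} The fixed points of $\hP$ in $\B$ are the multiples of a nonzero function $h\ge0$. For $|z|=1$, $z\ne1$, the operator $R(z)$ has no nonzero fixed point in $\B$.
\item[\rm(S3$'$)] {\rm(Tail)} $\nu(\tau>x)\le Ct(x)$, where $t:[0,\infty)\to(0,\infty)$ is nonincreasing and integrable, and $t(x)\le Ct(2x)$.
\end{enumerate}
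\end{AssumptionS}

Assumption B and (S1) are as in \cite[Theorem A]{HV2}, and (S2) is the spectral form in which aperiodicity is used there. The main case of (S3$'$) is $t(x)=(1+x)^{-\beta}$ with $\beta>1$.

Normalize $h$ by $\nu(\tau h)=1$. Then $\mu(A)=\nu\bigl(h\sum_{j<\tau}1_A\circ T^j\bigr)$ is a $T$-invariant probability measure, equal to $h\nu$ on $\hX$. Write $\bar f=f-\int f\,d\mu$, so that $\Cov(f,g\circ T^n)=\int\bar f\cdot\bar g\circ T^n\,d\mu$. For $x\in X$ let $0\le\sigma_0<\sigma_1<\cdots$ be the times at which its orbit lies in $\hX$. Put
\[
N_n=\#\{j:\sigma_j\le n\},\qquad \Theta_k(n)=\mu(N_n\le k).
\]
Thus $\Theta_0(n)=\sum_{k>n}\mu(\tau>k)$ is the sum in \eqref{HV}.

For a bounded function $f$ on $X$, let $V_a(f)$ be the density of the image under $T^a$ of $f1_{\{\sigma_0=a\}}\mu$. Set
\[
\|f\|_*=\|f\|_\infty+\sup_{a\ge0}\,(1+a)^{-1}\|V_a(f)\|_\B .
\]
If $f\in\B$ is extended by zero, then $V_0(f)=fh$ and $V_a(f)=0$ for $a\ge1$, so $\|f\|_*\le C\|f\|_\B$. Finally, let $w(x)=\int_x^\infty t$ and $\ell=\lceil(\log n)^2\rceil$.

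\begin{TheoremA}
Suppose that Assumptions B and S hold. There are $C,c>0$ such that, with
\[
F(n)=w(n)^2+t(n)\Bigl((\log n)^c+\int_0^nw\Bigr),
\]
for all $n\ge2$, all $f$ with $\|f\|_*<\infty$, and all bounded $g$ on $X$,
\begin{equation}\label{A1}
\Bigl|\Cov(f,g\circ T^n)-\int_{\{N_n\le\ell\}}\bar f\cdot\bar g\circ T^n\,d\mu\Bigr|\le CF(n)\|f\|_*\|g\|_\infty .
\end{equation}
Moreover $\Theta_0(n)\le\Theta_\ell(n)\le Cw(n)$ and $F(n)=o(w(n))$, so that $|\Cov(f,g\circ T^n)|\le Cw(n)\|f\|_*\|g\|_\infty$. If $f\in\B$ and $f,g$ vanish off $\hX$, then
\begin{equation}\label{A2}
\Bigl|\Cov(f,g\circ T^n)-\Theta_\ell(n)\int f\,d\mu\int g\,d\mu\Bigr|\le CF(n)\|f\|_\B\|g\|_\infty .
\end{equation}
\end{TheoremA}

We say that \emph{long excursions do not cluster} if
\begin{equation}\label{NC}
\mu(\tau_0>n,\ \tau_j>n)=o(t(n))\quad\text{as }n\to\infty,\text{ for each }j\ge1 .
\end{equation}

\begin{TheoremB}
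Suppose that Assumptions B and S hold.
\begin{enumerate}
\item[\rm(i)] If \eqref{NC} holds, then $\Theta_\ell(n)-\Theta_0(n)=o(w(n))$.
\item[\rm(ii)] If $t(x)=(1+x)^{-\beta}$, the converse is also true. Hence, when $\int f\,d\mu\int g\,d\mu\neq0$, formula \eqref{HV} holds with error $o(n^{1-\beta})$ if and only if \eqref{NC} holds.
\item[\rm(iii)] If $t(x)=(1+x)^{-\beta}$, $1\in\B$, and $\|\hP1_{\{\tau>n\}}\|_\infty=O(n^{-\kappa})$ with $0<\kappa\le\beta$, then $\Theta_\ell(n)-\Theta_0(n)=O(n^{1-\beta-\kappa/\beta}(\log n)^c)$.
\end{enumerate}
\end{TheoremB}

\begin{Comments}
For $t(x)=(1+x)^{-\beta}$ we have $F(n)\approx F_\beta(n)$ if $\beta<2$, and $F(n)=O(n^{-\beta}(\log n)^c)$ if $\beta\ge2$. If $1\in\B$, the strong tail estimate implies (S3$'$) and the hypothesis of (iii) with $\kappa=\beta$. So we recover \eqref{HV} from weaker assumptions, exactly for $\beta<2$ and up to a power of $\log n$ for $\beta\ge2$. Theorems A and B(i) also cover tails such as $n^{-1}(\log n)^{-2}$.
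\end{Comments}

\begin{Example}\label{ex:cluster}
Let $p_k=ck^{-1-\beta}$, $k\ge1$, be a probability vector, with $\beta>1$. Consider the Markov chain with states $0$, $k'$ and $k''$ ($k\ge1$) that moves from $0$ to $0$ with probability $1/2$, from $0$ to $k'$ with probability $p_k/2$, and otherwise by $k'\to k''\to0$. Realize the stationary chain as a piecewise affine interval map $\hT$ preserving $\nu$. Let $T$ be the tower over $\hT$ with $\tau=1$ on the state $0$ and $\tau=k$ on $k'$ and $k''$. Let $\B$ consist of the bounded functions of the state.

Then $\hP$ is the Markov operator of the reversed chain, which is at $0$ after three steps with probability at least $1/8$ from any state. Doeblin's theorem gives (S1). Irreducibility and the loop at $0$ give (S2). Assumption B and (S3$'$), with $t(x)=(1+x)^{-\beta}$, are clear.

Let $\mu_0$ be the measure of the state $0$, and put $G(x)=\sum_kp_k(k-x)^+\sim cx^{1-\beta}$. Then $\Theta_0(n)=\mu_0G(n+1)$. The return times to the state $0$ are independent, and the measure of the orbits that avoid this state up to time $n$ is $\mu_0G(n/2)$. Apply Theorems A and B with this state as the inducing set, and with $f=g$ its indicator. We get
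\[
\Cov(f,g\circ T^n)\sim\mu_0^3\,G(n/2)\sim2^{\beta-1}\,\Theta_0(n)\int f\,d\mu\int g\,d\mu .
\]
So the main term of \eqref{HV} is wrong for $\hX$.
\end{Example}

\section{Long excursions}

Assumptions B and S are in force in this section and the next. By (S3$'$) there is $d\ge1$ such that, for $x\ge0$ and $r\ge1$,
\begin{gather*}
t(x/r)\le Cr^dt(x),\qquad w(x/r)\le Cr^dw(x),\qquad xt(x)\le Cw(x),\\
c(1+x)^{-d}\le t(x)\le C(1+x)^{-1},\qquad \sum_{k\ge x}t(k)\le Cw(x).
\end{gather*}
Since $w\to0$, these inequalities give $F(n)=o(w(n))$. Since $h$ is bounded, $\mu(\tau>x)\le Ct(x)$. The definition of $\mu$ shows that
\begin{equation}\label{tower}
\mu(\sigma_0=a,\ T^ax\in A)=\mu(\tau>a,\ \hT x\in A)\qquad(a\ge0).
\end{equation}

\begin{Lemma}\label{L:pair}
We have $\|1\|_*<\infty$. For $i<i'$ and $x,y\ge0$,
\begin{equation}\label{pair}
\mu(\tau_i>x,\ \tau_{i'}>y)\le Ct(y)\bigl(\eta^{i'-i}+t(x)\bigr).
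\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\phi(k)=\int e^{ik\xi}dM(\xi)$ for a complex measure $M$. Then $\hP(\phi(\tau)h)=\int R(e^{i\xi})h\,dM(\xi)$ in $L^1$. The balls of $\B$ are convex and closed in $L^1$, so (S1) gives
\[
\|\hP(\phi(\tau)h)\|_\B\le C\|M\| .
\]
In particular $\|R_kh\|_\B\le C$. By \eqref{tower}, $V_a(1)=\hP(1_{\{\tau>a\}}h)=h-\sum_{k\le a}R_kh$. This proves the first claim.

For \eqref{pair} we may assume that $x>0$. Fix a smooth $\phi_0:\R\to[0,1]$ equal to $1$ on $[-1/2,1/2]$ and to $0$ off $[-1,1]$. Put $u=\hP\bigl((1-\phi_0(\tau/x))h\bigr)$. The Fourier transform of $\phi_0$ is integrable, so $\|u\|_\B\le C$ uniformly in $x$. Also $\|u\|_1\le Ct(x)$ and $u\ge\hP(1_{\{\tau>x\}}h)$. The left side of \eqref{pair} is therefore at most $\nu(\tau>y)\|\hP^{i'-i-1}u\|_\infty$. Now use B(b) and (S1).
\end{proof}

By \eqref{tower} and the invariance of $\mu|_{\hX}$,
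\[
\mu(\sigma_j=n)=\mu(\tau_1+\dots+\tau_j\le n<S_{j+1})=\mu(S_{j+1}>n)-\mu(S_j>n).
\]
Hence
\begin{equation}\label{telescope}
\sum_{j<k}\mu(\sigma_j=n)=\mu(S_k>n)=\sum_{j<k}\mu(S_j\le n<S_{j+1}).
\end{equation}
Since $\sigma_j$ increases with $j$, it follows that
\begin{equation}\label{Theta}
\Theta_{k-1}(n)\le\frac1k\sum_{j=k}^{2k-1}\mu(\sigma_j>n)\le\frac1k\sum_{i>n}\mu(S_{2k}>i)\le2\int_{\hX}\Bigl(\tau-\frac n{2k}\Bigr)^+d\mu .
\end{equation}

\begin{Lemma}\label{L:sum}
Let $c_0=4d+2$. If $n\ge k^{c_0}$, then $\mu(S_k>n)\le Ckt(n)$. If $n\ge(2k)^{c_0}$, then $\Theta_{k-1}(n)\le Cw(n)$.
\end{Lemma}

\begin{proof}
Put $x_r=n/(2r^2)$, so that $\sum_rx_r<n$. If $S_k>n$, then for some $r\le k$ the $r$th largest of $\tau_0,\dots,\tau_{k-1}$ exceeds $x_r$. For $r=1$ this event has measure at most $Ckt(n)$. For $r\ge2$, two terms whose indices differ by at least $r-1$ exceed $x_r$. By \eqref{pair} this has measure at most $Ckt(x_r)(\eta^r+kt(x_r))$. Thus
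\[
\mu(S_k>n)\le Ckt(n)\sum_{r=1}^kr^{2d}\bigl(\eta^r+kr^{2d}t(n)\bigr)\le Ckt(n)\bigl(1+k^{c_0}t(n)\bigr).
\]
Since $t(n)\le C/n$, the first claim follows. The second follows from it and \eqref{Theta}.
\end{proof}

Let $j\ge1$. Decomposing an orbit at its visits to $\hX$ and using \eqref{tower}, we get
\begin{equation}\label{count}
\begin{split}
\mu(N_n=j)=\int_{\hX}\#\bigl\{(a,b):\ &0\le a<\tau_0,\ 0\le b<\tau_j,\\
&a+\tau_1+\dots+\tau_{j-1}+b=n\bigr\}\,d\mu .
\end{split}
\end{equation}
The integrand is at most $\min(\tau_0,\tau_j,n+1)$. It vanishes unless $\tau_i>x:=n/(j+1)$ for some $0\le i\le j$. For each $i$ choose $i'\in\{0,j\}$ with $|i-i'|\ge j/2$. Then
\begin{equation}\label{double}
\mu(N_n=j)\le\sum_{i=0}^j\sum_{k=0}^n\mu(\tau_i>x,\ \tau_{i'}>k).
\end{equation}

\begin{Lemma}\label{L:exact}
There is $\eta_1<1$ such that, for all $j,n\ge1$,
\[
\mu(N_n=j)\le Cj^{d+1}\bigl(\eta_1^jw(n)+t(n)\bigr).
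\]
\end{Lemma}

\begin{proof}
Let $\eta_1=\eta^{1/(4d)}$, and apply \eqref{pair} to the inner sum in \eqref{double}. If $i'<i$, this sum is at most $Ct(x)(n\eta^{j/2}+1)$. If $i'>i$, split it at $k=\eta_1^jn$. The terms below this point contribute at most $C(\eta_1^jn+1)t(x)$. The others contribute at most
\[
C\bigl(\eta^{j/2}+t(x)\bigr)w(\eta_1^jn)\le C\eta^{j/4}w(n)+Ct(x).
\]
Finally, $t(x)\le Cj^dt(n)$ and $nt(n)\le Cw(n)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\Theta_\ell(n)-\Theta_0(n)=\sum_{j=1}^\ell\mu(N_n=j)$.

(i) By Lemma~\ref{L:exact} it is enough to show that $\mu(N_n=j)=o(w(n))$ for each fixed $j$. Let $0<\e<1/(j+1)$. In \eqref{double}, the terms with $k<\e n$ contribute at most $C_j(\e n+1)t(n)$. By \eqref{NC} the other terms are uniformly $o(t(n))$. Since $nt(n)\le Cw(n)$ and $\e$ is arbitrary, the claim follows.

(ii) Suppose that $\mu(\tau_0>n,\tau_j>n)\ge2\e n^{-\beta}$ for some $j\ge1$ and infinitely many $n$. Choose $M$ such that $\mu(S_{j+1}>Mn)\le\e n^{-\beta}$ for all $n$. For the $n$ in question, the set where $\tau_0,\tau_j>n$ and $S_{j+1}\le Mn$ has measure at least $\e n^{-\beta}$. Counting the pairs $a,b\in[n/2,n]$ in \eqref{count} gives
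\[
\sum_{n\le k\le Mn}\mu(N_k=j)\ge\frac{\e}{4}\,n^{2-\beta}.
\]
So $\mu(N_k=j)\ge ck^{1-\beta}$ for infinitely many $k$. The last assertion of (ii) follows from \eqref{A2}, which is proved in the next section.

(iii) Since $1\in\B$, the powers of $\hP$ are uniformly bounded on $L^\infty$. Hence, for $j\ge1$,
\[
\mu(\tau_0>y,\ \tau_j>y')\le C(1+y)^{-\kappa}(1+y')^{-\beta}.
\]
If $i'>i$, the inner sum in \eqref{double} is therefore at most
\[
C\sum_{k\ge0}\min\bigl(x^{-\beta},\ x^{-\kappa}(1+k)^{-\beta}\bigr)\le Cx^{1-\beta-\kappa/\beta}.
\]
If $i'<i$, it is at most $Cx^{-\beta}\sum_{k\le n}(1+k)^{-\kappa}\le Cx^{-\beta}n^{1-\kappa/\beta}$. Now sum over $i\le j\le\ell$.
\end{proof}

\section{Decoupling}

We now show that the orbits with many returns contribute only $O(F(n))$ to the correlation. After many returns the operator $R(z)$ acts like an operator of rank one. The generating function then factors into scalar series whose coefficients are controlled by measures of sets. For this reason we never need $R(z)$ to be regular in $z$ for the norm of $\B$.

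Let $q(x)=(x+x^2)/2$. For $|x|\le1$ we have $|q(x)|^2\le1-|1-x|^2/4$.

\begin{Lemma}\label{L:spec}
There are $\e,\theta\in(0,1)$ and uniformly bounded projections $\Pi(z)$ on $\B$, $|z|\le1$, which commute with $R(z)$ and have the following properties.
\begin{enumerate}
\item[\rm(i)] On $\ker\Pi(z)$, the operator $I-R(z)$ has a uniformly bounded inverse, and $\|q(R(z))^k\|\le C\theta^k$.
\item[\rm(ii)] If $|z-1|\ge\e$, then $\Pi(z)=0$. If $|z-1|<\e$, then $\Pi(z)$ has rank one, $R(z)\Pi(z)=\lambda(z)\Pi(z)$ with $|\lambda(z)|\le1$, and
\[
|\nu(\Pi(z)h)|\approx1,\qquad|1-\lambda(z)|\approx|1-z| .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $R(z)$ is a contraction of $L^1$ and is power bounded on $\B$. By Hennion's theorem \cite{He}, B(a) and (S1) imply that its essential spectral radius is at most $\eta$. By (S2), $1$ is a simple isolated eigenvalue of $R(1)$, and it is not in the spectrum of $R(z)$ for $z\ne1$. (For $|z|<1$, use $\|R(z)\|_{L^1}\le|z|$.) Also
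\[
\|R(z)-R(z_0)\|_{\B\to L^1}\le C\nu(|z^\tau-z_0^\tau|)\to0\qquad(z\to z_0).
\]
Under these conditions \cite[Theorem 1 and Corollary 1]{KL} gives the following. On any closed subset of $\{|x|>\eta\}$ that avoids the spectrum of $R(z_0)$, the resolvents of $R(z)$ exist and are uniformly bounded for $z$ near $z_0$. The spectral projection for a small circle around an isolated eigenvalue keeps its rank, and converges as an operator from $\B$ to $L^1$.

Given $z_0$, choose $\delta>0$ so small that $\{|x-1|\le\delta\}$ lies in $\{|x|>\eta\}$ and contains no spectrum of $R(z_0)$ other than possibly $1$. Then choose $\delta'\in(0,\delta)$ so small that $|q|<1$ on the boundary of $\{|x|<1+\delta',\ |x-1|>\delta\}$. Integrating $q(x)^k$ and $(1-x)^{-1}$ against the resolvent along this boundary gives (i) near $z_0$. Here $\Pi(z)$ is the projection for the circle $|x-1|=\delta$, and it is zero if $z_0\ne1$. Take first $z_0=1$, and then cover $\{|z|\le1,\ |z-1|\ge\e\}$ by finitely many neighborhoods.

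As $z\to1$, the functions $v_z=\Pi(z)h$ are uniformly bounded and tend to $h$ in $L^1$. Since $|1-z^\tau|\le\tau|1-z|$ and $\tau\in L^1$,
\[
\frac{1-\lambda(z)}{1-z}\,\nu(v_z)=\nu\Bigl(\frac{1-z^\tau}{1-z}\,v_z\Bigr)\to\nu(\tau h)=1 .
\]
This gives (ii) for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\|f\|_*=\sup|g|=1$ and that $n$ is large. Put $L=\ell^5$ and
\[
P_k(x)=q(x)^k\cdot\frac1k\sum_{j<k}x^j .
\]
The coefficients of $P_k$ and of $P_k^2$ lie in $[0,1/k]$ and add up to $1$. The degrees of these polynomials are less than $3k$ and $6k$. Write $P_L(x)^2=\sum_i\pi_ix^i$ and $\Phi(j)=\sum_{i<j}\pi_i$. Then $0\le\Phi\le1$, $\Phi(j)=0$ for $j\le2L$, and $\Phi(j)=1$ for $j\ge6L$. Set
\[
\rho_i=\int\Phi(N_i)\,\bar f\cdot\bar g\circ T^i\,d\mu,\qquad\rho(z)=\sum_{i\ge0}\rho_iz^i .
\]
The expression inside the absolute value in \eqref{A1} differs from $\rho_n$ by at most $4\mu(\ell<N_n\le6L)$. By Lemma~\ref{L:exact} this is at most $CL^{d+2}t(n)$. So \eqref{A1} will follow from
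\begin{equation}\label{goal}
|\rho_n|\le CF(n).
\end{equation}

\smallskip\noindent\emph{Step 1: factorization.}
Define on $\hX$
\[
V(z)=\sum_{a\ge0}z^aV_a(\bar f),\qquad U(z)=\sum_{a\ge0}z^aV_a(1),\qquad W(z)=\sum_{0\le b<\tau}z^b\,\bar g\circ T^b .
\]
By \eqref{tower}, $(1-z)U=(I-R)h$; we omit the variable $z$. Splitting an orbit at its first and last visits to $\hX$ gives, for $j\ge1$,
\[
\sum_iz^i\int_{\{N_i=j\}}\bar f\cdot\bar g\circ T^i\,d\mu=\nu(W\,R^{j-1}V).
\]
Therefore $\rho=\nu\bigl(W\,P_L(R)^2(I-R)^{-1}V\bigr)$. Introduce the scalar series
\begin{gather*}
a(z)=\nu(P_L(R)V),\qquad b(z)=\nu(W\,P_L(R)h),\qquad E(z)=\frac{a(z)b(z)}{1-z},\\
u_1(z)=\nu(P_\ell(R)U),\qquad u_2(z)=\nu(P_\ell(R)^2U).
\end{gather*}

From now on $z=re^{i\xi}$, with $r=e^{-1/n}$ and $|\xi|\le\pi$. On this circle $\|V\|_\B$, $\|U\|_\B$, $\|W\|_\infty$ and $|1-z|^{-1}$ are $O(n^2)$. We write $\simeq$ for equality up to an error which is $O(n^{-k})$ for every $k$, uniformly in $\xi$. Note that $\theta^\ell\simeq0$.

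By Lemma~\ref{L:spec}, $\rho\simeq0$ if $|z-1|\ge\e$. If $|z-1|<\e$, then
\[
\rho\simeq\frac{P_L(\lambda)^2}{1-\lambda}\,\nu(W\Pi V),\qquad a\simeq P_L(\lambda)\,\nu(\Pi V),\qquad b\simeq P_L(\lambda)\,\nu(W\Pi h).
\]
Since $|P_L(\lambda)|\le\exp(-cL|1-z|^2)$, we conclude that
\begin{equation}\label{far}
\rho\simeq0\qquad\text{for }|\xi|\ge\ell^{-2}.
\end{equation}
As $\Pi$ has rank one, $\nu(W\Pi V)\nu(\Pi h)=\nu(\Pi V)\nu(W\Pi h)$. Also $(1-\lambda)\nu(\Pi h)=(1-z)\nu(\Pi U)$, so $|\nu(\Pi U)|\approx1$ and $\rho\simeq E/\nu(\Pi U)$. Finally $u_k\simeq P_\ell(\lambda)^k\nu(\Pi U)$ for $k=1,2$, and thus $u_2\,\nu(\Pi U)\simeq u_1^2$. Hence
\begin{equation}\label{near}
\rho\simeq E\,u_2/u_1^2\qquad\text{wherever }|z-1|<\e\text{ and }|u_1|\ge1/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the coefficients of $E$.}
The coefficients of $z^i$ in $\nu(R^jV)$, $\nu(R^jU)$ and $\nu(WR^jh)$ are, respectively,
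\[
\int_{\{\sigma_j=i\}}\bar f\,d\mu,\qquad\mu(\sigma_j=i),\qquad\int_{\{S_j\le i<S_{j+1}\}}\bar g\circ T^i\,d\mu .
\]
So $u_1$ and $u_2$ are generating functions of probability distributions. The coefficients $a_i,b_i$ of $a,b$ satisfy $\sum|a_i|\le2$, $\sum|b_i|\le2$, and $\sum a_i=\sum b_i=0$. Let $n_0=(3L)^{c_0}$. By \eqref{telescope}, Lemma~\ref{L:sum}, and the bound $1/k$ on the coefficients of $P_k$ and $P_k^2$,
\begin{equation}\label{coef}
\text{the $i$th coefficients of $a,b,u_1,u_2$ are $O(t(i))$ for }i\ge n_0 .
\end{equation}

Let $A_i=\sum_{k\le i}a_k$ and $B_i=\sum_{k\le i}b_k$. These sums are bounded, and they are $O(w(i))$ for $i\ge n_0$. Thus
\[
\sum_{k\le i}(|A_k|+|B_k|)\le C\Sigma(i),\qquad\text{where }\Sigma(i)=n_0+\int_0^iw .
\]
With $j=\lfloor i/2\rfloor$, the $i$th coefficient of $E$ is
\[
E_i=\sum_{k+l\le i}a_kb_l=A_jB_j+\sum_{j<k\le i}(a_kB_{i-k}+b_kA_{i-k}).
\]
Hence $|E_i|\le C(w(i)^2+t(i)\Sigma(i))$ for $i\ge2n_0$. We have $r^i\Sigma(i)\le\Sigma(n)+nw(n)\le2\Sigma(n)$ for all $i$, and $E_i=\sum_{k\le i}a_kB_{i-k}$. Therefore
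\begin{equation}\label{Ebound}
\sup_{i\ge n/2}r^i|E_i|\le CF(n),\qquad\sum_{i\le n}|E_i|\le C\Sigma(n).
\end{equation}

\smallskip\noindent\emph{Step 3: the factor $u_2/u_1^2$.}
Let $\|\cdot\|_A$ denote the sum of the moduli of the Fourier coefficients in $\xi$. Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Put $\chi(\xi)=\chi_0(\ell^2\xi)$ and $\tilde\chi(\xi)=\chi_0(\ell^2\xi/2)$. For every $k$, their $j$th Fourier coefficients are $O(\ell^{-2}(1+|j|\ell^{-2})^{-k})$. Moreover $\|(1-z)\tilde\chi\|_A\le C\ell^{-2}$, and hence $\|(1-z^j)\tilde\chi\|_A\le C\min(1,j\ell^{-2})$.

So $v=(1-u_1)\tilde\chi$ satisfies
\[
\|v\|_A\le C\int\min(1,\sigma_{3\ell}\,\ell^{-2})\,d\mu\le C\ell^{-1/2}+C\mu(\sigma_{3\ell}>\ell^{3/2}).
\]
This tends to $0$ by \eqref{Theta}, so $\|v\|_A\le1/2$ for large $n$. On the support of $\chi$ we have $u_1=1-v$, and thus $|u_1|\ge1/2$. Put
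\[
\Gamma=\chi\,u_2/u_1^2=\sum_{k\ge0}(k+1)\,\chi\,u_2\,v^k .
\]
Then $\|\Gamma\|_A\le C$.

By \eqref{coef}, the $j$th Fourier coefficients of $\chi$, $u_2$ and $v$ are $O(t(|j|))$ for $|j|\ge\sqrt n$. Let $|j|\ge n/2$. If $k+2$ frequencies add up to $j$, one of them has modulus at least $n/(2k+4)$. So for $2k+4\le\sqrt n$ the $j$th coefficient of $\chi u_2v^k$ is at most $C(k+2)^{d+1}2^{-k}t(n)$. For larger $k$ it is at most $C2^{-k}$. Summing over $k$, we find that the Fourier coefficients of $\Gamma$ satisfy
\begin{equation}\label{Gbound}
\sum_j|\Gamma_j|\le C,\qquad|\Gamma_j|\le Ct(n)\quad\text{for }|j|\ge n/2 .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{far} and \eqref{near}, $\rho\simeq\chi\rho\simeq E\,\Gamma$ on the whole circle. Taking the $n$th Fourier coefficient gives
\[
r^n\rho_n\simeq\sum_{i\ge0}r^iE_i\,\Gamma_{n-i}.
\]
By \eqref{Ebound} and \eqref{Gbound}, the terms with $i\ge n/2$ contribute $O(F(n))$, and those with $i<n/2$ contribute $O(t(n)\Sigma(n))$. Since $r^n=1/e$ and $n_0\le C(\log n)^c$, this proves \eqref{goal}, and hence \eqref{A1}.

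The bound $\Theta_\ell(n)\le Cw(n)$ is part of Lemma~\ref{L:sum}. Suppose finally that $f$ and $g$ vanish off $\hX$. The integrand in \eqref{A1} then equals $\int f\,d\mu\int g\,d\mu$ unless $x\in\hX$ or $T^nx\in\hX$. By \eqref{telescope}, each of these two events meets $\{N_n\le\ell\}$ in a set of measure $\mu(S_\ell>n)\le C\ell t(n)$. This gives \eqref{A2}.
\end{proof}

\section{Multidimensional spaces: the optimal rate without distortion bounds}

\subsection{Setting and statement of results}

We call a set \emph{piecewise smooth} if it lies in a finite union of compact $C^1$ hypersurfaces, possibly with boundary. The $\e$-neighborhood of a set $A$ is denoted by $B_\e(A)$.

\begin{AssumptionT}\leavevmode
\begin{enumerate}
\item[\rm(a)] {\rm(Piecewise smoothness)} $X=\bigcup_{j=1}^K\overline{U_j}$, where the $U_j$ are disjoint open sets with piecewise smooth boundary. The map $T$ is defined on $\bigcup U_j$, and each $T_j=T|_{U_j}$ extends to a $C^{1+\hat\alpha}$ diffeomorphism of a neighborhood of $\overline{U_j}$.
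\item[\rm(b)] {\rm(Fixed point)} The point $p=0\in U_1$ is fixed, and $p\notin\partial(TU_j)$ for all $j$.
\item[\rm(c)] {\rm(Topological mixing)} For nonempty open sets $U,V\subset X$, the open set $U\cap T^{-n}V$ is nonempty for all large $n$.
\item[\rm(d)] {\rm(Expansion)} There is a connected open set $Q\ni p$ with piecewise smooth boundary such that $\overline Q\subset TQ$ and $\overline{TQ}\subset U_1$. We have $\|DT^{-1}\|<1$ at the images of the points of $Q\setminus\{p\}$, and $\|DT_j(x)^{-1}\|<s<1$ for $x\in\overline{U_j}\setminus Q$. Moreover, \eqref{complexity} below holds.
\end{enumerate}
\end{AssumptionT}

Put $\hX=X\setminus Q$, $\psi=T_1^{-1}$ and $Q_0=TQ\setminus\overline Q$. The inverse branches of $\hT$ are the maps $\psi_{ij}=T_j^{-1}\psi^i$, defined on the sets
\begin{gather*}
I_{0j}=T(U_j\setminus\overline Q)\setminus\overline Q,\\
I_{ij}=\{x\in Q_0:\psi^ix\in TU_j\}\qquad(i\ge1,\ j\ge2).
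\end{gather*}
On $\psi_{ij}I_{ij}$ we have $\tau=i+1$. For some $\e_1>0$, each $\psi_{ij}$ extends to $B_{\e_1}(I_{ij})$ with $\|D\psi_{ij}\|\le s$. Let
\[
G_k(\e,\e_0)=\sup_{y\in\R^m}\sum_{i\le k}\sum_j\frac{\nu\bigl(\psi_{ij}B_\e(\partial I_{ij})\cap B_{(1-s)\e_0}(y)\bigr)}{\nu\bigl(B_{(1-s)\e_0}(y)\bigr)} .
\]
We require that there be $\alpha\in(0,1]$ and $\lambda<1-s^\alpha$ such that, for each $k$ and all sufficiently small $\e_0$,
\begin{equation}\label{complexity}
2G_k(\e,\e_0)\le\lambda(\e/\e_0)^\alpha\qquad(0<\e\le\e_0).
\end{equation}

As for the form of the map near $p$, we assume that in a punctured neighborhood of $p$ the map $\psi$ is $C^2$ and
\begin{equation}\label{local}
|\psi x|\ge|x|(1-C|x|^\gamma),\quad\|D\psi(x)\|\le1-c|x|^\gamma,\quad\|D^2\psi(x)\|\le C|x|^{\gamma-1}.
\end{equation}

\begin{Remark}\label{R:hyp}
Assumption T corresponds to Assumption T$''$(a)--(d) of \cite{HV2}, and \eqref{local} is part of the local form assumed there. Condition \eqref{complexity} is Saussol's condition \cite{Ss} for $\hT$. In \cite{HV2} it is imposed on all branches at once; we need it only for finitely many at a time. It holds with $\alpha=1$ if $s$ is small in terms of $m$ and of the number of smooth pieces of the boundaries $\partial(\psi_{ij}I_{ij})$ that meet at a point \cite[Lemma 2.1]{Ss}. We assume neither T$''$(b$'$) nor the distortion condition T$''$(e) of \cite{HV2}.
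\end{Remark}

Extend functions on $\hX$ by zero, and put
\[
\osc(u,B)=\esup_{y,y'\in B}|u(y)-u(y')|,\qquad O(u,\e)=\int_{\R^m}\osc(u,B_\e(x))\,dx .
\]
For $0<\delta<1$, the quasi-H\"older space $\B_\delta$ is defined by the norm $\|u\|_1+\sup_{\e\le\e_0}\e^{-\delta}O(u,\e)$. Different values of $\e_0$ give equivalent norms. By \cite[Propositions 3.3 and 3.4]{Ss}, $\B_\delta$ satisfies Assumption B, and
\begin{equation}\label{sup}
\|u\|_\infty\le C\e_0^{-m}\bigl(\|u\|_1+O(u,\e_0)\bigr)
\end{equation}
with $C$ depending only on $m$. The space contains the restrictions to $\hX$ of $\delta$-H\"older functions. We call $T$ \emph{topologically exact} if every nonempty open set has an image of full measure in $X$.

\begin{TheoremC}
Let $T$ satisfy Assumption T and \eqref{local}, with $0<\gamma<m$. Put $\beta=m/\gamma$ and let $\delta\in(0,1)$. Then $T$ has a unique absolutely continuous invariant probability measure $\mu$, and the following hold.
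\begin{enumerate}
\item[\rm(i)] If $f$ is $\delta$-H\"older on $X$ and $g$ is bounded, then
\[
|\Cov(f,g\circ T^n)|\le Cn^{1-\beta}\|f\|_{C^\delta}\|g\|_\infty .
\]
If in addition $g$ is continuous at $p$, then
\[
\Cov(f,g\circ T^n)=\Theta_0(n)\,\bar f(p)\,\bar g(p)+o(n^{1-\beta}).
\]
\item[\rm(ii)] There is $\kappa\in(0,\beta]$ such that, for $f\in\B_\delta$ and bounded $g$, both vanishing off $\hX$, and for $n\ge2$,
\begin{multline*}
\Bigl|\Cov(f,g\circ T^n)-\Theta_0(n)\int f\,d\mu\int g\,d\mu\Bigr|\\
\le C\bigl(n^{2-2\beta}+n^{1-\beta-\kappa/\beta}(\log n)^c\bigr)\|f\|_{\B_\delta}\|g\|_\infty .
\end{multline*}
If the maps $\psi^n$ have uniformly bounded distortion near $\overline{Q_0}$, one can take $\kappa=\beta$.
\item[\rm(iii)] If $T$ is topologically exact, then $\Theta_0(n)\approx n^{1-\beta}$.
\item[\rm(iv)] Suppose that $T(x)=x+H(x)+o(|x|^{1+\gamma})$ at $p$, where $H$ is $C^1$ and positively homogeneous of degree $1+\gamma$. Then $n^{\beta-1}\Theta_0(n)$ converges.
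\end{enumerate}
\end{TheoremC}

In particular, under the hypotheses of (iii) and (iv) there is $c_T>0$ such that, for all H\"older functions $f$ and $g$ on $X$,
\begin{equation}\label{limit}
\lim_{n\to\infty}n^{m/\gamma-1}\Cov(f,g\circ T^n)=c_T\Bigl(f(p)-\int f\,d\mu\Bigr)\Bigl(g(p)-\int g\,d\mu\Bigr).
\end{equation}

\subsection{Examples}

We write $J_i=|\det D\psi^i|$. The examples use Lemma~\ref{L:local} below.

\begin{Example}
Let $T$ be topologically exact and satisfy Assumption T. Suppose that near $p$
\[
T(x)=x+|x|^\gamma Mx+O(|x|^{1+\gamma'}),\qquad\gamma<m,\quad\gamma'>\gamma,
\]
with the corresponding bounds on two derivatives of the remainder. For $M=I$ this is the local form studied in \cite{BMT}. Condition \eqref{local} holds, and we obtain \eqref{limit}.

The same is true if $M$ is diagonal with entries $1$ and $2$ and $\gamma\le2$. Indeed, for unit vectors $e$ the symmetric part of $M(I+\gamma ee^{\mathsf T})$ is then at least $1-\gamma/24$. This covers the first two examples that follow Theorem E in \cite{HV2}. The rates stated there are derived from bounds $J_n=O(n^{-\beta'})$ with $\beta'>1+m/\gamma$. Such bounds cannot hold uniformly on $Q_0$, because $\sum_{i\ge n}\int_{Q_0}J_i\approx n^{-m/\gamma}$. Theorem C proves those rates.
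\end{Example}

\begin{Example}\label{ex:aniso}
Let $m\ge2$, $\gamma<m$, $\Lambda>1$ and $M=\mathrm{diag}(1,\dots,1,\Lambda)$. Near $p$ let
\[
T(x)=x+\phi(x)Mx,\qquad\phi(x)=\langle Mx,x\rangle^{\gamma/2}.
\]
This is the gradient of $\Psi_1=|x|^2/2+\langle Mx,x\rangle^{1+\gamma/2}/(2+\gamma)$. The matrix $DT$ is symmetric and at least $(1+\phi)I$, so \eqref{local} holds.

To get a global map, take a large odd integer $a$ and $X=[-a,a]^m$. Let $\Psi$ be a smoothed maximum of $\Psi_1$ and $a|x|^2/2-\e$ on a small ball, continued by the latter function outside the ball; here $\e$ is small. Put $T=\nabla\Psi$ on $U_1=(-1,1)^m$, and $T(x)=a(x-2k)$ on the other cubes $2k+U_1$, $k\in\mathbb Z^m$. All branches are onto, and $T$ is topologically exact. By Remark~\ref{R:hyp}, Assumption T holds with $Q=B_{1/(2a)}(p)$. So \eqref{limit} holds for every $\Lambda$.

Since $|Tx|\le(1+\phi(x))^\Lambda|x|$ near $p$, we have $\|D\psi^i(x)\|\le C|\psi^ix|^{1/\Lambda}$. Thus Lemma~\ref{L:local} holds with $q=(1-1/\Lambda)/\gamma$. The last coordinate axis is invariant. On it, near $p$, we have $Tx=(1+\Lambda\phi)x$ and $\det DT=(1+\phi)^{m-1}(1+(1+\gamma)\Lambda\phi)$. As $\phi^2$ is summable along backward orbits, we find on this axis that
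\[
J_i\approx i^{-1-\kappa_0},\qquad\kappa_0=\frac{1+(m-1)/\Lambda}{\gamma}.
\]

\emph{Condition T$''$(e) of \cite{HV2} fails if $\Lambda>(2m-1)/(m-1)$.} That condition asks, for each small $\e$, for an $N\le\infty$ such that $J_i$ has bounded distortion on $\e$-balls for $i\le N$, and $\sum_{i\ge N}J_i=O(\e^{m+\alpha})$. The second requirement forces $N\ge N_1:=c\e^{-m/\kappa_0}$. Integrate $J_i$ over the tube of radius $\e$ around the axis, and sum over $N_1/2\le i\le N_1$. By \eqref{mass} we get $\e^{m-1}N_1^{-\kappa_0}\le CN_1^{-\beta}$, that is, $\e^{2m-1}\le C\e^{m\beta/\kappa_0}$. For the stated $\Lambda$ this is false when $\e$ is small.

\emph{The error term $F_\beta(n)$ fails if $1<\gamma\le m/2$.} The point $x_*=(0,\dots,0,2/a)$ lies in $Q_0$, with $Tx_*\in\hX$ and $T^2x_*=p$. Let $\varrho=n^{-q}$, and fix $j\ge2$. On the union of the sets $\psi_{ij}B_\varrho(x_*)$, $n\le i\le2n$, we have $\tau_0>n$, $\tau_1=1$ and $\tau_2\ge c\varrho^{-\gamma}$. The density $h$ is bounded below, by the proof of (iii). So by \eqref{dist} this union has measure at least $c\varrho^mn^{-\kappa_0}=c\varrho\,n^{-\beta}$. Since $\varrho^{-\gamma}\le n$, formula \eqref{count} gives
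\[
\Theta_\ell(n)-\Theta_0(n)\ge\mu(N_n=2)\ge c\varrho^{1-\gamma}n^{-\beta}=cn^{-\beta+(\gamma-1)q}.
\]
Here $\beta\ge2$. By \eqref{A2}, the error in \eqref{HV} is at least of this order whenever $\int f\,d\mu\int g\,d\mu\ne0$.
\end{Example}

\subsection{Proof of Theorem C}

Fix a small $r_0>0$ and put $Z=B_{r_0}(Q_0)$. We may assume that $Z$ is at positive distance from $p$, that $\psi Z$ has compact closure in $TQ$, and that $\|D\psi\|\le1$ on $Z$.

\begin{Lemma}\label{L:local}
There is $\vartheta\in(0,1/\gamma)$ such that, for $x\in Z$ and $i\ge1$,
\begin{equation}\label{size}
|\psi^ix|\approx i^{-1/\gamma},\qquad\|D\psi^i(x)\|\le Ci^{-\vartheta}.
\end{equation}
For any such $\vartheta$ put $q=1/\gamma-\vartheta$. If the segment $[x,y]$ lies in $Z$, then
\begin{equation}\label{dist}
|\log J_i(x)-\log J_i(y)|\le C|x-y|^{\hat\alpha}+Ci^q|x-y| .
\end{equation}
The sets $\psi^iZ$ have bounded overlap. For $N\ge1$ and $\e\le r_0/4$,
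\begin{gather}
\sum_{i\ge N}\int_ZJ_i\le CN^{-\beta},\qquad\sup_{Q_0}\sum_{i\ge N}J_i\le CN^{-m\vartheta},\label{mass}\\
\sum_{i\ge N}\int_{B_\e(Q_0)}\sup_{B_\e(x)}J_i\,dx\le C\bigl(N^{-\beta}+\e^mN^{-m\vartheta}\bigr).\label{tail}
\end{gather}
\end{Lemma}

\begin{proof}
The points of $\psi Z$ can be joined to $p$ by paths of bounded length in $TQ$. The map $\psi$ does not lengthen such paths, and it contracts by a definite factor their parts outside any ball around $p$. Hence $\psi^i\to p$ uniformly on $Z$.

Near $p$, \eqref{local} gives $|\psi x|\le|x|(1-c|x|^\gamma)$, and therefore $|\psi x|^{-\gamma}-|x|^{-\gamma}\approx1$. This proves the first part of \eqref{size}. The second follows because $\|D\psi(\psi^kx)\|\le1-c/k$ for large $k$. For large $k$, the gradient of $\log|\det D\psi|\circ\psi^k$ on $Z$ is at most $Ck^{(1-\gamma)/\gamma}k^{-\vartheta}=Ck^{q-1}$. Summing over $k<i$, and using H\"older continuity for the first few $k$, gives \eqref{dist}.

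Since $\psi$ is injective and $\psi^kZ\cap Z=\emptyset$ for large $k$, the sets $\psi^iZ$ have bounded overlap. For $i\ge N$ they lie in a ball of radius $CN^{-1/\gamma}$. This gives the first bound in \eqref{mass}.

Consider a block $k\le i<2k$, and put $\varrho=r_0k^{-q}/4$. By \eqref{dist},
\[
J_i(y)\le C\varrho^{-m}\int_{B_\varrho(y)}J_i\qquad\text{for }y\in B_{r_0/2}(Q_0).
\]
So the block contributes at most $C\varrho^{-m}k^{-\beta}\le Ck^{-m\vartheta}$ to the second sum in \eqref{mass}. Likewise $\sup_{B_\e(x)}J_i\le C\varrho^{-m}\int_{B_{\e+\varrho}(x)}J_i$. By Fubini's theorem, the block contributes at most
\[
C(1+\e/\varrho)^mk^{-\beta}\le C\bigl(k^{-\beta}+\e^mk^{-m\vartheta}\bigr)
\]
to \eqref{tail}. Now sum over $k=N,2N,4N,\dots$.
\end{proof}

By T(b) there is $i_1$ such that, for $i\ge i_1$, either $I_{ij}$ is empty, or $I_{ij}=Q_0$ and $\psi_{ij}$ is defined on $Z$. In particular there are only finitely many distinct sets $I_{ij}$. For $i\ge1$ the Jacobian $g_{ij}=|\det D\psi_{ij}|$ is comparable to $J_i$ and satisfies \eqref{dist}.

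The next lemma follows the scheme of \cite{Ss,HV1}. There are three differences. The integrated bound \eqref{tail} replaces the distortion hypothesis. The boundary terms of the high branches are shown to be small automatically. A seminorm with two exponents lets $\delta$ be smaller than $\alpha$.

\begin{Lemma}\label{L:LY}
Condition {\rm(S1)} holds on $\B_\delta$ for all sufficiently small $\delta$.
\end{Lemma}

\begin{proof}
Fix $\gamma'\in(\gamma,1/q)$, and let $\delta>0$ be smaller than each of $\alpha$, $\hat\alpha$, $1-q\gamma'$, $\beta\gamma'-m$ and $m\vartheta\gamma'$. Let $\e\le\e_0$, where $\e_0$ is small. Put
\[
N=\lceil\e^{-\gamma'}\rceil,\qquad y=\e/\e_0,\qquad K(u)=\|u\|_1+O(u,\e_0).
\]
The constants $C$ below do not depend on $\e$ or $\e_0$. We have $R(z)u=\sum_{i,j}z^{i+1}u_{ij}$, where $u_{ij}=1_{I_{ij}}\,g_{ij}\,u\circ\psi_{ij}$. So $O(R(z)u,\e)\le\sum_{i,j}O(u_{ij},\e)$.

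\smallskip\noindent\emph{Branches with $i\ge N$.} By \eqref{tail} and \eqref{sup}, they contribute at most
\[
C\e^{m+\delta}\|u\|_\infty\le C\e^\delta K(u).
\]

\smallskip\noindent\emph{Branches with $i<N$: interior terms.} By \eqref{dist}, $g_{ij}$ varies by a factor of at most $1+C\e^\delta$ on $\e$-balls. For almost every $x$ with $B_\e(x)\subset I_{ij}$,
\[
\osc(u_{ij},B_\e(x))\le g_{ij}(x)\Bigl[(1+C\e^\delta)\osc\bigl(u,B_{s\e}(\psi_{ij}x)\bigr)+C\e^\delta|u(\psi_{ij}x)|\Bigr].
\]
After a change of variables, these terms contribute at most $(1+C\e^\delta)O(u,s\e)+C\e^\delta\|u\|_1$.

\smallskip\noindent\emph{Branches with $i<N$: boundary terms.} At any other point $x$, the oscillation vanishes unless $x\in B_\e(\partial I_{ij})$. In that case it is at most
\[
2(1+C\e^\delta)\,g_{ij}(x)\esup_{B_{s\e}(\psi_{ij}x)}|u| .
\]
The last supremum is bounded by the average of $|u|+\osc(u,B_{\e_0}(\cdot))$ over the ball $B_{(1-s)\e_0}(\psi_{ij}x)$. By Fubini's theorem, these terms contribute at most $2(1+C\e^\delta)G_{N-1}(\e,\e_0)K(u)$.

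We now estimate $G_{N-1}$. Fix a large $M$. By \eqref{size} there is $k\ge i_1$ such that $\|D\psi_{ij}\|\le1/M$ on $Z$ for $i>k$. Put $\varrho=\min(\e^{1-\delta},M\e_0)\ge\e$. For $k<i<N$ we have $\varrho\le i^{-q}$. Hence, on balls of radius $\varrho$, the Jacobian $g_{ij}$ has bounded distortion and $\psi_{ij}$ moves points by at most $\e_0$ from the image of the center. Let $D$ be a ball of radius $(1-s)\e_0$, and let $D'=B_{\e_0}(D)$. For $x\in B_\e(\partial Q_0)$ we get
\[
1_D(\psi_{ij}x)\,g_{ij}(x)\le C\varrho^{-m}\int_{B_\varrho(x)}1_{D'}\circ\psi_{ij}\cdot g_{ij}\,d\nu .
\]
Since $\partial Q_0$ is piecewise smooth, $B_\e(\partial Q_0)$ meets any ball of radius $\varrho$ in a set of measure at most $C\e\varrho^{m-1}$. Integrating in $x$, we obtain
\[
\nu\bigl(\psi_{ij}B_\e(\partial Q_0)\cap D\bigr)\le C(\e/\varrho)\,\nu(\psi_{ij}Z\cap D').
\]
The sets $\psi_{ij}Z$ have bounded overlap. Therefore, with $C$ independent of $M$,
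\[
G_{N-1}(\e,\e_0)\le G_k(\e,\e_0)+C\bigl(\e^\delta+y/M\bigr).
\]

\smallskip\noindent\emph{Conclusion.} Let $\zeta>0$. Take $M$ large and then $\e_0$ small. By \eqref{complexity}, the estimates above add up to
\[
O(R(z)u,\e)\le(1+\zeta)O(u,s\e)+(\lambda y^\alpha+\zeta y^\delta)K(u).
\]
Choose first $b>0$ and then $\zeta$ so that
\[
\eta:=\max\bigl\{(1+\zeta)s^\alpha+(1+b)\lambda,\ (1+\zeta)s^\delta+(1+b)\zeta/b\bigr\}<1 .
\]
The seminorm $|u|'=\sup_{\e\le\e_0}O(u,\e)/(y^\alpha+by^\delta)$ is equivalent to that of $\B_\delta$. The last estimate gives $|R(z)u|'\le\eta|u|'+C\|u\|_1$. Since $R(z)$ is a contraction of $L^1$, iteration gives (S1).
\end{proof}

The following proof is a direct version of the argument with recurrent image sets in \cite{ADSZ,HV2}.

\begin{Lemma}\label{L:aper}
Condition {\rm(S2)} holds on $\B_\delta$ for the same values of $\delta$.
\end{Lemma}

\begin{proof}
An $L^1$ limit point of the Ces\`aro averages of $\hP^k1$ is a nonzero fixed point $h\ge0$ in $\B_\delta$. If $v\in\B_\delta$, then $\osc(v,B_\e(x))\to0$ as $\e\to0$ for almost every $x$. In particular, a nonzero $v\ge0$ is bounded below on some ball.

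Let $v\in\B_\delta$ satisfy $R(z)v=v$, $|z|=1$ and $\|v\|_1=1$. Then $|v|\le\hP|v|$, and the two sides have the same integral. So $\mu'=|v|\nu$ is $\hT$-invariant, and $\{v\ne0\}$ is forward invariant up to a null set. Put $\varphi=v/|v|$ on this set. The identity $\nu(\bar\varphi\circ\hT\cdot z^\tau v)=\nu(\bar\varphi v)=1$, in which the bar is complex conjugation, gives $\varphi\circ\hT=z^\tau\varphi$ almost everywhere for $\mu'$.

The set $\Xi=\bigcup\partial I_{ij}$ is piecewise smooth, so $\mu'(B_\e(\Xi))\le C\e$. Hence, for a small $r>0$, the sets
\[
Y_n=\{x:\ \mathrm{dist}(\hT^{n-k}x,\Xi)\ge s^kr\text{ for }0\le k<n\}
\]
satisfy $\mu'(Y_n)\ge1/2$. For $x\in Y_n$, the inverse branch of $\hT^n$ along the orbit of $x$ maps $B_r(\hT^nx)$ into $B_{s^nr}(x)$, and $S_n$ is constant on its image.

Choose a $\mu'$-typical point $x$ that lies in infinitely many $Y_n$. Along these $n$, the function $v$ is eventually nonzero almost everywhere on $B_r(\hT^nx)$, and
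\[
\osc(\varphi,B_r(\hT^nx))\le\osc(\varphi,B_{s^nr}(x))\to0 .
\]
Passing to a limit point of the centers, we find a ball $B\subset\hX$ on which $v\ne0$ and $\varphi$ is constant almost everywhere. By T(c), $\nu(B\cap T^{-n}B)>0$ for all large $n$. This gives $z^n=1$ for all large $n$, so $z=1$.

If the fixed space of $\hP$ had dimension at least two, it would contain a real $v\ne0$ with $\nu(v)=0$. Then $v^+$ and $v^-$ would be nonzero fixed points. The sets $\{v>0\}$ and $\{v<0\}$ would be disjoint and forward invariant, and each would contain a ball up to a null set. This contradicts T(c).
\end{proof}

\begin{proof}[Proof of Theorem C]
The spaces $C^\delta$ and $\B_\delta$ grow as $\delta$ decreases. So we may assume that Lemmas~\ref{L:LY} and~\ref{L:aper} apply to $\B=\B_\delta$. By \eqref{size}, the set $\psi^nQ$ lies between two balls around $p$ with radii $\approx n^{-1/\gamma}$. Also $\{\tau>n+1\}=\hX\cap T^{-1}\psi^nQ$. Thus (S3$'$) holds with $t(x)=(1+x)^{-\beta}$, and
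\begin{equation}\label{tailformula}
\mu(\tau>n+1)=\int_{\psi^nQ}u\,d\nu,\qquad u=\sum_{j\ge2}1_{TU_j}\,|\det DT_j^{-1}|\;h\circ T_j^{-1}.
\end{equation}
By Lemma~\ref{L:spec}, the operators $2^{-k}(\hP+\hP^2)^k$ converge on $\B$ to the projection onto $h$. Since $\B$ is dense in $L^1$, every fixed point of $\hP$ in $L^1$ is a multiple of $h$. As almost every orbit enters $\hX$, the measure $\mu$ is unique.

(ii) By \eqref{mass}, Theorem B(iii) applies with $\kappa=m\vartheta$. Under bounded distortion the first bound in \eqref{mass} gives $\kappa=\beta$. Combine this with \eqref{A2}.

(i) Let $f$ be $\delta$-H\"older. Then $V_0(f)=fh$, and $V_a(f)=(1_{Q_0}\,f\circ\psi^a)\,V_a(1)$ for $a\ge1$. Since $\|D\psi^a\|\le1$ on $Z$, the first factor has norm at most $C\|f\|_{C^\delta}$ in $\B$. Hence $\|f\|_*\le C\|f\|_{C^\delta}$, and Theorem A gives the upper bound. By Theorems A and B(iii),
\[
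\Cov(f,g\circ T^n)=\int_{\{N_n=0\}}\bar f\cdot\bar g\circ T^n\,d\mu+o(n^{1-\beta}).
\]
The set $\{N_n=0\}=\psi^nQ$ shrinks to $p$. For fixed $k$, its points satisfy $T^nx\in\psi^kQ$ unless $n<\sigma_0\le n+k$, and this last event has measure $O(kn^{-\beta})$. Letting $n\to\infty$ and then $k\to\infty$, we get the asymptotic formula from the continuity of $f$ and $g$ at $p$.

(iii) The density of $\mu$ is bounded below on some ball. By exactness and invariance it is bounded below on $X$. Some $TU_j$ with $j\ge2$ contains $p$. Otherwise, by T(b), the complement of $\psi^kQ$ would be forward invariant for large $k$, contrary to T(c). So $u\approx1$ near $p$, and \eqref{tailformula} gives $\mu(\tau>n)\approx n^{-\beta}$.

(iv) Let $\mathcal C$ be the closure in $L^\infty$ of the span of the functions $1_A\varphi$, where $\varphi$ is continuous and $A$ is bounded with piecewise smooth boundary. Each branch of $\hP$ preserves $\mathcal C$. By \eqref{mass} the sum over the branches converges uniformly, so $\hP$ preserves $\mathcal C$. A multiple of $h$ is the limit of $2^{-k}(\hP+\hP^2)^k1$ in $\B$, and hence in $L^\infty$. Therefore $h$, and with it $u$, belongs to $\mathcal C$.

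Suppose that a ray from $p$ is tangent to none of the hypersurfaces through $p$ that cover $\partial A$. Then $1_A$ is constant on an initial segment of the ray. Consequently, as $\e\to0$, the rescaled function $v\mapsto1_A\varphi(\e v)$ converges in $L^1_{\rm loc}$. This property passes to uniform limits. So $u(\e\,\cdot)$ converges in $L^1_{\rm loc}$ to a bounded function $u_0$.

Let $\varsigma(x)$ be the exit time of $x$ from $Q$. Then $\psi^nQ=\{\varsigma>n\}$ and $\varsigma(x)\approx|x|^{-\gamma}$. By \eqref{local}, $\langle H(x),x\rangle\ge c|x|^{2+\gamma}$. So the solution of $\dot x=H(x)$ starting at $v\ne0$ escapes to infinity in a finite time $t_*(v)\le C|v|^{-\gamma}$, and $t_*$ is homogeneous of degree $-\gamma$.

On bounded sets, the points $\e^{-1}T^k(\e v)$ form an Euler scheme for this equation, with step $\e^\gamma$ and error $o(\e^\gamma)$ at each step. Hence $\e^\gamma$ times the number of steps needed to leave a ball $B_R(p)$ converges to the exit time of the solution. The time that remains is $O(R^{-\gamma})$, both for the solution and, after rescaling, for the orbit. Thus $\e^\gamma\varsigma(\e v)\to t_*(v)$.

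The set $\{t_*=1\}$ meets each ray once, so it is null. Taking $\e=n^{-1/\gamma}$ in \eqref{tailformula}, we conclude that
\[
n^\beta\mu(\tau>n+1)\to\int_{\{t_*>1\}}u_0\,d\nu,\qquad n^{\beta-1}\Theta_0(n)\to\frac1{\beta-1}\int_{\{t_*>1\}}u_0\,d\nu .\qedhere
\]
\end{proof}

\end{document}
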